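\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\Hdot}{\dot{\mathrm{H}}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\underline{Step #1.} \emph{#2}}

\begin{document}

\title[A short proof of the planar hypodissipative Liouville theorem]
{A short proof of the Liouville theorem for the planar stationary
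hypodissipative Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nitti, Niebel, and Yang showed that, for every $s\in(0,1)$, the stationary
Navier--Stokes system on $\R^2$ with dissipation $(-\Delta)^s$ has no non-zero
smooth velocity field in $\Hdot^s$. We give a short, self-contained proof. For
$\frac13\le s<1$, testing with $u-(1-\Delta)^{-1}u$ yields $E\le CE^{3/2}$ for
the high-frequency part $E$ of the energy, and rescaling forces $u=0$. For
smaller $s$, we shorten their stream-function argument and include a proof of
the truncation bound that it requires. No pressure estimate, regularity
bootstrap, or maximum principle is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$. A steady incompressible flow in the plane with dissipation of
order $2s$ consists of a velocity $u\colon\R^2\to\R^2$ and a pressure
$p\colon\R^2\to\R$ satisfying
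\begin{equation}\label{eq:NS}
  \begin{cases}
    u\cdot\nabla u+(-\Delta)^su+\nabla p=0, & x\in\R^2,\\
    \dive u=0, & x\in\R^2.
  \end{cases}
\end{equation}
With the unitary Fourier transform, the dissipation defines the inner product
and energy
\[
  \langle f,g\rangle_s\coloneqq
  \int_{\R^2}|\xi|^{2s}\,\widehat f\cdot\overline{\widehat g}\dd\xi,
  \qquad
  [f]_s^2\coloneqq\langle f,f\rangle_s .
\]
The tempered distributions $f$ with $\widehat f\in\Leb^1_{\mathrm{loc}}$ and
$[f]_s<\infty$ form the Hilbert space $\Hdot^s(\R^2)$, and
\begin{equation}\label{eq:sobolev}
  \Hdot^s(\R^2)\hookrightarrow\Leb^{q_s}(\R^2),
  \qquad q_s\coloneqq\frac2{1-s};
\end{equation}
see \cite[Section~1.3]{BCD}. This is the usual realization of $\Hdot^s$ in
$\Leb^{q_s}$. For $u\in\Hdot^s$, the term $(-\Delta)^su$ is the tempered
distribution $\langle u,\cdot\,\rangle_s$. It agrees with the principal-value
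integral when $u$ is also smooth.

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{De Nitti--Niebel--Yang \cite[Theorem~1.1]{DNY}}]\label{thm:main}
  Suppose that $0<s<1$ and that
  $(u,p)\in\Cont^\infty(\R^2;\R^2)\times\Cont^\infty(\R^2)$ solves
  \eqref{eq:NS} with $u\in\Hdot^s(\R^2;\R^2)$. Then $u$ vanishes identically
  and $p$ is constant.
\end{theorem}

\subsection{Survey of the literature}

The model for Theorem~\ref{thm:main} is the result of Gilbarg and Weinberger
\cite{GW} for $s=1$: in the plane, a finite Dirichlet integral forces the
velocity to be constant. For the corresponding question in $\R^3$, see
\cite[Section~X.9]{Galdi}.

For $s<1$, Wang and Xiao \cite{WX} and Chamorro and Poggi \cite{CP} obtained
Liouville theorems by adding Lebesgue conditions to the energy assumption. In
\cite{LL}, Lee and Lee treated finite-energy solutions that vanish at infinity
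in $\R^n$, for $3\le n\le6$ and $\frac n6\le s<\frac{n+2}6$. In \cite{Tan}, Tan
approached the problem by localizing in frequency. Liu and Tan \cite{LT} used
the high-frequency Littlewood--Paley part of $u$ as a test field. In the plane,
their method covers $\frac12\le s\le\frac23$ for solutions tending to zero at
infinity.

To our knowledge, the only earlier proof for all $s\in(0,1)$ is the one in
\cite{DNY}. It first identifies the pressure through Riesz transforms and then
distinguishes three ranges. For $s<\frac13$, the authors show that
$u\in\Leb^2$, construct a stream function in $\Sob^{1+s}$, and truncate it. For
$\frac13\le s\le\frac23$, they estimate the Bernoulli flux through large
annuli. For $s>\frac23$, they iterate potential estimates in Lorentz spaces and
then in H\"older spaces, until the nonlocal maximum principle can be applied to
the vorticity.

\subsection{Difficulties and outline of the proof}

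The theorem would be immediate if $u$ were an admissible test field. Cutting
$u$ off at radius $R$ leaves a cubic error, which is hard to control for two
different reasons. If $s>\frac23$, the low frequencies of $u$ may decay too
slowly in space. If $s<\frac13$, the energy does not bound the cube of the high
frequencies. We use one test field for each difficulty.

\begin{description}
  \item[The range $0<s<\frac12$]
  One application of H\"older's inequality shows that the stream function
  $\psi$ has an integrable Fourier transform. We then test with
  $\one_{\{|\psi|>\varepsilon\}}u$. This test field, and the passage to the
  limit $\varepsilon\downarrow0$, are due to \cite[Section~3]{DNY}. Our
  simplification is that neither the pressure normalization nor the
  $\Leb^2$-bounds for $u$ and $\psi$ are needed.

  \item[The range $\frac13\le s<1$]
  We write $u=v+w$ with $v=(1-\Delta)^{-1}u$ and test with $w$. Since
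  $w=-\Delta v$, the term $v\cdot\nabla v$, which contains the interactions
  among low frequencies, drops out exactly. What remains is
  \[
    E\coloneqq\langle u,w\rangle_s
    =-\int_{\R^2}(w\cdot\nabla v)\cdot w\dd x\le C_sE^{3/2}.
  \]
  Hence $E\ge C_s^{-2}$ for every non-zero solution. However, rescaling a
  solution makes $E$ arbitrarily small.
\end{description}

The second argument is the main contribution of this note. It replaces
Sections~4 and~5 of \cite{DNY}, together with the Calder\'on--Zygmund,
Lorentz, and Besov estimates behind them. Its ingredients have precedents.
Testing with a high-frequency part appears in \cite{Tan,LT}, and splitting off
a square-integrable part of the velocity goes back to Calder\'on
\cite{Calderon}. The operator $(1-\Delta)^{-1}$ is the Helmholtz filter of
turbulence modeling \cite{Germano}. The identity
$\int(v\cdot\nabla v)\cdot\Delta v\dd x=0$ is the classical conservation of
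enstrophy in the plane, whose use as a constraint on energy transfer is due to
Fj\o rtoft \cite{Fjortoft}. The advantage of this filter over a
Littlewood--Paley projection is that it makes the enstrophy identity available
for a velocity with only $s$ derivatives in $\Leb^2$.

Section~\ref{sec:prelim} contains the weak formulation and a truncation bound.
The two ranges are treated in Sections~\ref{sec:low} and~\ref{sec:high}, and
Section~\ref{sec:proof} concludes. Apart from \eqref{eq:sobolev}, we rely only
on textbook facts about the Fourier transform and Sobolev functions. We write
$C_s$ for positive constants depending only on $s$.

\section{Preliminaries}\label{sec:prelim}

We set $a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
$\curl a=\nabla^\perp\cdot a$. Every smooth divergence-free field $a$ satisfies
\begin{equation}\label{eq:vector}
  a\cdot\nabla a-\nabla\tfrac12|a|^2=(\curl a)\,a^\perp,
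  \qquad
  \Delta a=\nabla^\perp\curl a .
\end{equation}
The first lemma removes the pressure from the problem.

\begin{lemma}[Weak formulation]\label{lem:weak}
  Let $s$ and $(u,p)$ be as in Theorem~\ref{thm:main}. If
  $\varphi\in\Sob^{1+s}(\R^2)$ has compact support and
  $z=\nabla^\perp\varphi$, then
  \[
    \langle u,z\rangle_s+\int_{\R^2}(u\cdot\nabla u-\nabla h)\cdot z\dd x=0
    \qquad\text{for every }h\in\Cont^\infty(\R^2).
  \]
\end{lemma}

\begin{proof}
  For $\varphi\in\Cont_c^\infty$, test \eqref{eq:NS} with $z$ and note that
  $\int\nabla(p+h)\cdot z\dd x=0$. In general, mollify $\varphi$. The resulting
  fields converge to $z$ in $\Sob^s$ and are supported in a fixed ball, on which
  $u\cdot\nabla u-\nabla h$ is bounded.
\end{proof}

The second lemma is needed only in Section~\ref{sec:low}. It is a form of a
theorem of Bourdaud and Meyer \cite{BM}; see also \cite{MN}. We prove it in
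full, following their reduction to Hardy's inequality as presented in
\cite[Section~2]{Li}.

\begin{lemma}[Truncation]\label{lem:trunc}
  Let $0<s<\frac12$, and let $\psi\in\Cont^1(\R^2;\R)$ satisfy
  $\widehat\psi\in\Leb^1$ and $\nabla\psi\in\Hdot^s$. For $\varepsilon>0$, the
  function $\psi_\varepsilon\coloneqq\sgn(\psi)(|\psi|-\varepsilon)_+$ has
  compact support, belongs to $\Sob^{1+s}$, and satisfies
  \[
    \nabla\psi_\varepsilon=\one_{\{|\psi|>\varepsilon\}}\nabla\psi
    \quad\text{a.e.},
    \qquad
    [\nabla\psi_\varepsilon]_s\le C_s[\nabla\psi]_s .
  \]
\end{lemma}

\begin{proof}
  By the Riemann--Lebesgue lemma, $\psi$ vanishes at infinity. Thus
  $\psi_\varepsilon$ is Lipschitz with compact support, and the chain rule gives
  its gradient. Only the estimate remains to be proved. For an interval $I$,
  put
  \[
    Q_I(g)\coloneqq\iint_{I\times I}\frac{|g(t)-g(r)|^2}{|t-r|^{1+2s}}\dd r\dd t .
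  \]

  \step{1}{Hardy's inequality.}
  Let $g\in\Cont([0,\ell])$ have mean zero, and let $\|\cdot\|$ be the norm of
  $\Leb^2((0,\ell);t^{-2s}\dd t)$. The average $m(t)=\frac1t\int_0^tg$ is
  bounded, with $m(\ell)=0$ and $tm'=g-m$. Integrating $(t^{1-2s}m^2)'$ over
  $(0,\ell)$ gives
  \[
    (1-2s)\|m\|^2=-2\int_0^\ell m\,(g-m)\,t^{-2s}\dd t\le2\|m\|\,\|g-m\|.
  \]
  Hence $\|m\|\le C_s\|g-m\|$, and Jensen's inequality yields
  \begin{equation}\label{eq:hardy}
    \|g\|^2\le C_s\|g-m\|^2
    \le C_s\int_0^\ell\!\!\int_0^t\frac{|g(t)-g(r)|^2}{t^{1+2s}}\dd r\dd t
    \le C_sQ_{(0,\ell)}(g).
  \end{equation}

  \step{2}{The estimate on a line.}
  Fix $j\in\{1,2\}$ and a line parallel to $e_j$. On this line, let
  $g=\partial_j\psi$ and $\Omega=\{|\psi|>\varepsilon\}$. The components of
  $\Omega$ are bounded intervals $(a_k,b_k)$. On each of them $\psi$ has one
  sign, so $\psi(a_k)=\psi(b_k)=\pm\varepsilon$ and $g$ has mean zero there.
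  Applying \eqref{eq:hardy} from both endpoints of each component, we find
  \begin{align*}
    Q_\R(\one_\Omega g)
    &\le Q_\R(g)
      +2\int_\Omega g(t)^2\int_{\R\setminus\Omega}\frac{\dd r}{|t-r|^{1+2s}}\dd t\\
    &\le Q_\R(g)+\frac1s\sum_k\int_{a_k}^{b_k}
      \Bigl(\frac{g(t)^2}{(t-a_k)^{2s}}+\frac{g(t)^2}{(b_k-t)^{2s}}\Bigr)\dd t
    \le C_sQ_\R(g).
  \end{align*}

  \step{3}{Integration over lines.}
  For $f$ in $\Leb^2(\R^2)$ or in $\Hdot^s(\R^2)$, Plancherel's theorem shows
  that the integral of $Q_\R(f)$ over the lines parallel to $e_j$ equals
  \[
    \int_\R\frac{\|f(\cdot+te_j)-f\|_{\Leb^2}^2}{|t|^{1+2s}}\dd t
    =\int_\R\frac{|e^{it}-1|^2}{|t|^{1+2s}}\dd t
     \int_{\R^2}|\xi_j|^{2s}|\widehat f|^2\dd\xi .
  \]
  Step~2 therefore gives
  $\int|\xi_j|^{2+2s}|\widehat{\psi_\varepsilon}|^2\dd\xi
  \le C_s\int|\xi_j|^{2+2s}|\widehat\psi|^2\dd\xi$.
  Summing over $j$ proves the estimate.
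\end{proof}

\section{\texorpdfstring{The stream-function argument for $0<s<\frac12$}
{The stream-function argument for 0<s<1/2}}\label{sec:low}

In this range, the equation implies directly that the stream function satisfies
the hypotheses of Lemma~\ref{lem:trunc}. We then test with its truncations, as
in \cite{DNY}.

\begin{proposition}\label{prop:low}
  If $0<s<\frac12$ and $(u,p)$ is as in Theorem~\ref{thm:main}, then
  $u\equiv0$.
\end{proposition}

\begin{proof}
  \step{1}{The stream function.}
  Define $\widehat\psi(\xi)\coloneqq-i|\xi|^{-2}\,\xi^\perp\cdot\widehat u(\xi)$
  for $\xi\ne0$. Since
  $|\widehat\psi|\le|\xi|^{-1-s}\cdot|\xi|^s|\widehat u|$, this function is
  integrable on $\{|\xi|>1\}$ by Cauchy--Schwarz.

  By \eqref{eq:sobolev}, $u\otimes u\in\Leb^{1/(1-s)}$, and so
  $\widehat{u\otimes u}\in\Leb^{1/s}$ by Hausdorff--Young. The curl of
  \eqref{eq:NS} reads $\curl(-\Delta)^su=-\curl\dive(u\otimes u)$. Both sides
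  are tempered distributions with locally integrable Fourier transforms, and
  comparing these gives
  \[
    |\widehat\psi(\xi)|\le|\xi|^{-2s}\,|\widehat{u\otimes u}(\xi)|
    \qquad\text{for a.e.\ }\xi .
  \]
  Because $s<\frac12$, the factor $|\xi|^{-2s}$ belongs to
  $\Leb^{1/(1-s)}(\{|\xi|<1\})$. H\"older's inequality now shows that
  $\widehat\psi\in\Leb^1(\R^2)$. Its inverse transform $\psi$ is real, and
  $\xi\cdot\widehat u=0$ implies $\nabla^\perp\psi=u$. In particular, $\psi$ is
  smooth and $\nabla\psi\in\Hdot^s$.

  \step{2}{Testing with the truncations.}
  By Lemma~\ref{lem:trunc}, the fields
  $z_\varepsilon\coloneqq\nabla^\perp\psi_\varepsilon
  =\one_{\{|\psi|>\varepsilon\}}u$
  are bounded in $\Hdot^s$ and admissible in Lemma~\ref{lem:weak}. Taking
  $h=\frac12|u|^2$ and using \eqref{eq:vector}, we obtain
  \[
    \langle u,z_\varepsilon\rangle_s
    =-\int_{\{|\psi|>\varepsilon\}}(\curl u)\,u^\perp\cdot u\dd x=0 .
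  \]
  Since $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$, dominated convergence gives
  $z_\varepsilon\to u$ in $\Leb^{q_s}$ as $\varepsilon\downarrow0$. Along a
  subsequence, $z_\varepsilon$ also converges weakly in $\Hdot^s$, and by
  \eqref{eq:sobolev} the weak limit is $u$. Hence $[u]_s^2=0$.
\end{proof}

\section{\texorpdfstring{Helmholtz filtering and scaling for $\frac13\le s<1$}
{Helmholtz filtering and scaling for 1/3 <= s < 1}}\label{sec:high}

Given a smooth divergence-free field $u\in\Hdot^s(\R^2;\R^2)$, we set
\[
  v\coloneqq(1-\Delta)^{-1}u,\qquad w\coloneqq u-v,\qquad\zeta\coloneqq\curl v .
\]
These are smooth, by interior regularity for $v-\Delta v=u$. Moreover,
$\dive v=0$, and \eqref{eq:vector} gives
\begin{equation}\label{eq:w}
  w=-\Delta v=-\nabla^\perp\zeta .
\end{equation}
Thus $\zeta$ is both the vorticity of $v$ and, up to sign, the stream function
of $w$. We define the \emph{high-frequency energy} by
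\[
  E(u)\coloneqq\langle u,w\rangle_s
  =\int_{\R^2}\frac{|\xi|^2}{1+|\xi|^2}\,|\xi|^{2s}|\widehat u|^2\dd\xi .
\]
It is finite, and it is positive unless $u\equiv0$. We begin with bounds that
do not involve the equation.

\begin{lemma}[Filter bounds]\label{lem:filter}
  For $0<s<1$, we have $\zeta\in\Sob^{1+s}$, $v\in\mathrm W^{1,\infty}$, and
  \[
    \|w\|_{\Leb^2}^2\le E(u),
    \qquad
    \|\nabla v\|_{\Leb^\infty}\le C_sE(u)^{1/2}.
  \]
\end{lemma}

\begin{proof}
  Put $\mu=|\xi|^2/(1+|\xi|^2)$, so that $\mu\le\min\{1,|\xi|^2\}\le|\xi|^{2s}$.
  The claims about $\zeta$ and $w$ follow from
  \[
    (1+|\xi|^2)^{1+s}|\widehat\zeta|^2\le\mu^{1-s}|\xi|^{2s}|\widehat u|^2,
    \qquad
    |\widehat w|^2=\mu^2|\widehat u|^2\le\mu\,|\xi|^{2s}|\widehat u|^2 .
  \]
  Next, $K^2\coloneqq\int_{\R^2}|\xi|^{-2s}(1+|\xi|^2)^{-1}\dd\xi$ is finite
  because $0<s<1$. By Fourier inversion and Cauchy--Schwarz,
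  \[
    \|v\|_{\Leb^\infty}\le\int_{\R^2}\frac{|\widehat u|}{1+|\xi|^2}\dd\xi
    \le K[u]_s,
    \qquad
    \|\nabla v\|_{\Leb^\infty}
    \le\int_{\R^2}\frac{|\xi|\,|\widehat u|}{1+|\xi|^2}\dd\xi
    \le KE(u)^{1/2}.\qedhere
  \]
\end{proof}

\begin{lemma}[Energy identity]\label{lem:identity}
  If $\frac13\le s<1$ and $(u,p)$ is as in Theorem~\ref{thm:main}, then
  \[
    E(u)=-\int_{\R^2}(w\cdot\nabla v)\cdot w\dd x .
  \]
\end{lemma}

\begin{proof}
  \step{1}{The test field.}
  Fix $\chi\in\Cont_c^\infty(\R^2)$ equal to $1$ near the origin. For $R\ge1$,
  let $\chi_R(x)=\chi(x/R)$ and
  \[
    z_R\coloneqq-\nabla^\perp(\chi_R\zeta)=\chi_Rw-\zeta\,\nabla^\perp\chi_R .
  \]
  Multiplication by $\chi_R$ is bounded on $\Sob^{1+s}$ uniformly in $R\ge1$,
  and $\Cont_c^\infty$ is dense in that space. Hence $\chi_R\zeta\to\zeta$ in
  $\Sob^{1+s}$, and $z_R\to w$ in $\Sob^s$, as $R\to\infty$. By
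  \eqref{eq:vector} and Lemma~\ref{lem:filter},
  \[
    u\cdot\nabla u-\nabla\tfrac12|v|^2=u\cdot\nabla w+f,
    \qquad
    f\coloneqq w\cdot\nabla v+\zeta v^\perp\in\Leb^2 .
  \]
  Lemma~\ref{lem:weak} with $h=\frac12|v|^2$ therefore gives
  \begin{equation}\label{eq:tested}
    \langle u,z_R\rangle_s+\int_{\R^2}f\cdot z_R\dd x
    =-\int_{\R^2}(u\cdot\nabla w)\cdot z_R\dd x .
  \end{equation}
  The left-hand side tends to $E(u)+\int f\cdot w\dd x$.

  \step{2}{The transport term.}
  Integrating by parts and using $\dive u=0$, we write the right-hand side of
  \eqref{eq:tested} as
  \[
    \frac12\int_{\R^2}|w|^2\,u\cdot\nabla\chi_R\dd x
    -\int_{\R^2}w\cdot\bigl(u\cdot\nabla(\zeta\,\nabla^\perp\chi_R)\bigr)\dd x .
  \]
  Since $|w|=|\nabla\zeta|$ and $|u|\le\|v\|_{\Leb^\infty}+|\nabla\zeta|$, its
  modulus is at most
  \[
    \frac CR\int_{\R^2}\bigl(\|v\|_{\Leb^\infty}+|\nabla\zeta|\bigr)
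    \bigl(|\zeta|+|\nabla\zeta|\bigr)^2\dd x,
  \]
  where $C$ depends only on $\chi$. The assumption $s\ge\frac13$ means that
  $q_s\ge3$, so $\zeta$ and $\nabla\zeta$ belong to
  $\Sob^s\subset\Leb^2\cap\Leb^3$. The last integral is therefore finite, and
  letting $R\to\infty$ yields $E(u)=-\int f\cdot w\dd x$.

  \step{3}{The enstrophy cancellation.}
  By \eqref{eq:w} and $\dive v=0$,
  \[
    \zeta v^\perp\cdot w=-\zeta\,v\cdot\nabla\zeta=-\tfrac12\dive(\zeta^2v).
  \]
  This has integral zero because $\zeta^2v\in\mathrm W^{1,1}(\R^2;\R^2)$. Thus
  $\int f\cdot w\dd x=\int(w\cdot\nabla v)\cdot w\dd x$.
\end{proof}

\begin{proposition}\label{prop:high}
  If $\frac13\le s<1$ and $(u,p)$ is as in Theorem~\ref{thm:main}, then
  $u\equiv0$.
\end{proposition}

\begin{proof}
  Lemmas~\ref{lem:filter} and~\ref{lem:identity} give
  $E(u)\le\|\nabla v\|_{\Leb^\infty}\|w\|_{\Leb^2}^2\le C_sE(u)^{3/2}$.
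  Consequently,
  \begin{equation}\label{eq:gap}
    E(u)\ge C_s^{-2}
    \qquad\text{for every non-zero smooth solution }u\in\Hdot^s .
  \end{equation}
  Suppose that $u\not\equiv0$. For each $\lambda>0$, the field
  $u_\lambda(x)=\lambda^{2s-1}u(\lambda x)$ is another such solution, with
  pressure $\lambda^{4s-2}p(\lambda x)$. A change of variables shows that
  \[
    E(u_\lambda)=\lambda^{6s-4}\int_{\R^2}
    \frac{\lambda^2|\xi|^2}{1+\lambda^2|\xi|^2}\,|\xi|^{2s}|\widehat u|^2\dd\xi .
  \]
  The integral is at most $[u]_s^2$, and it tends to zero as
  $\lambda\downarrow0$ by dominated convergence. Hence $E(u_\lambda)\to0$ as
  $\lambda\to\infty$ if $s<\frac23$, and as $\lambda\downarrow0$ if
  $s\ge\frac23$. In both cases this contradicts \eqref{eq:gap}.
\end{proof}

\begin{remark}
  The same proof allows a constant velocity at infinity: if $\frac13\le s<1$,
  $u_\infty\in\R^2$, and a smooth solution satisfies $u-u_\infty\in\Hdot^s$,
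  then $u\equiv u_\infty$. Indeed, replace $u$ by $u-u_\infty$ in
  $\langle u,\cdot\,\rangle_s$ and in the Fourier integrals. The filter places
  the constant in $v$, where it affects only $\|v\|_{\Leb^\infty}$, and this
  norm does not enter \eqref{eq:gap}.
\end{remark}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}
{Proof of the Liouville theorem}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Every $s\in(0,1)$ is covered by Proposition~\ref{prop:low} or
  Proposition~\ref{prop:high}, so $u\equiv0$. The first equation in
  \eqref{eq:NS} then reduces to $\nabla p=0$.
\end{proof}

\end{document}
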